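\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,bm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\cR}{\mathcal R}
\newcommand{\cK}{\mathcal K}

\title{The limit shape of permutations without deep points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given positive integers $a,b,c,d$, call a point of a permutation \emph{deep} if at least $a$, $b$, $c$ and $d$ points lie to its south-west, north-west, north-east and south-east respectively. When the four thresholds equal $1$, the permutations without deep points are the square permutations, which Borga and Slivken showed to converge to a random rectangle. We determine the permuton limit for all thresholds, which may depend arbitrarily on the size $n$. Fixed thresholds give a random quadrilateral if $ac=bd$, and a deterministic triangle or diagonal otherwise. Thresholds of order $n$ give an explicit density around a polygonal hole. The proofs rest on an exact encoding, which also enumerates these permutations and, when $ac=bd$, gives the joint fluctuations of all four sides.
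\end{abstract}

\maketitle

\section{Introduction}

\subsection{Permutations without deep points}
We identify a permutation $\sigma$ with the set of points $(j,\sigma(j))$. We number the directions south-west, north-west, north-east and south-east by $1,2,3,4$. Let
\[
\tau=(a_1,a_2,a_3,a_4)=(a,b,c,d)
\]
be positive integers, called \emph{thresholds}. A point is \emph{$i$-external} if fewer than $a_i$ points lie in direction $i$ from it. It is \emph{deep} if it is $i$-external for no $i$. We write $Sq_\tau(n)$ for the set of permutations of size $n$ without deep points.

For $\tau=(1,1,1,1)$ the external points are the records, and $Sq_\tau(n)$ is the set of \emph{square permutations}, enumerated by Mansour and Severini \cite{MS}. In general we obtain the class avoiding the quadrant marked mesh pattern $MMP(c,b,a,d)$ of Kitaev and Remmel \cite{KR}. They found product formulas when only one quadrant, or two adjacent quadrants, are constrained. As the thresholds increase, $Sq_\tau(n)$ grows from the square permutations to the whole symmetric group.

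\subsection{Earlier work on limit shapes}
Limit shapes of permutations are described by permutons \cite{HKMRS}; see \cite{BFW} for a survey. Borga and Slivken \cite[Theorem 4.4]{BS} proved that a uniform square permutation converges to a rectangle inscribed in the unit square, with sides of slope $\pm1$ and a uniformly distributed bottom vertex. They also found the local limit, and the joint fluctuations of one side and parts of its two neighbors.

Borga, Duchi and Slivken \cite{BDS} relaxed the constraint by prescribing $o(n)$ points that are not records, and the limit remained a rectangle. In the classes considered here, a positive proportion of the points may fail to be records. Related limit shapes are known for monotone grid classes \cite{AB} and for permutations biased by one kind of record \cite{BNP}. We know of no earlier permuton limit for $Sq_\tau(n)$ with $\tau\ne(1,1,1,1)$.

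\subsection{Main tool: an exact encoding}
Duchi \cite{D} and Borga and Slivken \cite{BS} describe a square permutation by two binary words, which label the columns and the rows, and one integer. We adopt this idea. For general thresholds the labels no longer determine the permutation. Moreover, the configurations in which opposite sides meet, which are negligible for square permutations, can no longer be discarded.

In Sections \ref{sec:proj} and \ref{sec:constr} we define a projection on all of $Sq_\tau(n)$ and describe every fiber. The size of a fiber is a product of weights along a lattice path, in the spirit of the Foata--Zeilberger encoding \cite{FZ}. This gives an exact formula for $|Sq_\tau(n)|$ (Theorem \ref{thm:exact}).

\subsection{Main results: permuton limits and fluctuations}
Call $\tau$ \emph{balanced} if $ac=bd$. Let $E$ be the least sum of a balanced quadruple of real numbers that dominates $\tau$. Our main result, Theorem \ref{thm:main}, gives the permuton limit of a uniform element of $Sq_\tau(n)$, with no restriction on the growth of $\tau=\tau(n)$. It also shows that
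\[
|Sq_\tau(n)|=e^{o(n)}\prod_{j=1}^n\min(j,E).
\]
Here are its principal cases.
\begin{itemize}
\item \emph{Fixed balanced thresholds.} The limit is a random quadrilateral inscribed in the unit square. Its slopes are deterministic and its one remaining parameter is uniform.
\item \emph{Fixed unbalanced thresholds}, say $ac<bd$. The limit is a deterministic triangle if $\max(a,c)>\sqrt{bd}$, and the diagonal otherwise. Raising a single threshold from $1$ to $2$ thus collapses the rectangle of \cite{BS}.
\item \emph{Equal thresholds $r=r(n)$.} The limit of \cite{BS} persists exactly when $r=o(n)$. If $4r/n\to\eps\in(0,1)$, the limit has a density, which vanishes on a uniformly random rectangle inscribed in $[\eps/2,1-\eps/2]^2$. If $\liminf 4r/n\ge1$, the limit is Lebesgue measure.
\item \emph{The critical window.} If $n\log(ac/bd)\to\lambda\in\mathbb R$, the uniform law of the parameter is tilted by $e^{\lambda t}$.
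\end{itemize}
For balanced thresholds, Theorem \ref{thm:fluct} adds an asymptotic equivalent of $|Sq_\tau(n)|$. It also describes the fluctuations of the four sides, over their whole length, in terms of two Brownian motions.

\subsection{Possible future extensions}
We do not treat local limits, nor fluctuations for unbalanced thresholds. The encoding holds for all thresholds and is a natural starting point for both questions.

\subsection*{Notation}
Random objects are written in bold. We put $x^\pm=\max(\pm x,0)$, $\bar x=1-x$ and $(x)_j=x(x-1)\cdots(x-j+1)$. Minimum and maximum are also written $\wedge$ and $\vee$. Throughout,
\[
s=a+b+c+d,\qquad m=n-s,\qquad K=\frac{(a+b)!\,(b+c)!\,(c+d)!\,(d+a)!}{a!\,b!\,c!\,d!}.
\]
For a permutation of size $N$, let $\ell_j$ be the number of points south-west of its $j$-th point. The Lehmer code $(\ell_j)_j$ is a bijection onto $\prod_{j\le N}\{0,\dots,j-1\}$. Hence the set $\cK_r(N)$ of permutations with all $\ell_j<r$ has $\prod_{j\le N}(j\wedge r)$ elements.

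We use two concentration bounds \cite{H,McD}. Suppose that a function of $N$ independent variables changes by at most $1$ when one variable is changed. Then it deviates from its mean by $x$ or more with probability at most $2e^{-2x^2/N}$. The same bound holds for the number of marked items in a sample of size $N$ drawn without replacement.

\section{Projections for permutations without deep points}\label{sec:proj}

If $m\le0$, no point is deep. In this section and the next we assume $m\ge0$.

We number the columns from $1-a-b$ to $m+c+d$, and the rows from $1-a-d$ to $m+b+c$. Those numbered $1,\dots,m$ are \emph{central}. The others form the left, right, bottom and top \emph{borders}. A point of the left border has fewer than $a+b$ points to its left, so it is not deep, and likewise for the other borders. A point $(u,v)$ is \emph{upper} if $v\ge u$ and \emph{lower} otherwise.

For $w=(u,v)\in\Z^2$, we split the points $(x,y)$ of $\sigma$ into the quadrants
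\begin{align*}
Q_1(w)&=\{x\le u,\ y\le v\},& Q_2(w)&=\{x\le u,\ y>v\},\\
Q_3(w)&=\{x>u,\ y>v\},& Q_4(w)&=\{x>u,\ y\le v\}.
\end{align*}
Put $g_i(w)=|Q_i(w)|-a_i$. On the \emph{box} $\{0,\dots,m\}^2$, counting rows and columns gives
\begin{equation}\label{eq:g}
g_2=u-g_1,\qquad g_3=m-u-v+g_1,\qquad g_4=v-g_1.
\end{equation}
In particular $g_1=g_3$ at the antidiagonal vertices $w_u=(u,m-u)$, $0\le u\le m$.

We call $\sigma$ \emph{$1$-pinched} if $g_1(w_u)<0$ for some $0\le u\le m$, and \emph{$2$-pinched} if $g_2(u,u)<0$ for some $0\le u\le m$. \emph{Reversal}, that is, reflection in a vertical line, replaces $\tau$ by $(d,c,b,a)$ and exchanges these two notions.

\begin{lemma}\label{lem:pinch}
No permutation is both $1$-pinched and $2$-pinched.
\end{lemma}

\begin{proof}
The increments of $g_1$ in each variable are $0$ or $1$. If $g_2(u,u)<0$, then $g_1(u,u)>u$. So for every $0\le v\le m$ we have $g_1(w_v)>u-(u-v)^+-(u+v-m)^+\ge0$.
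\end{proof}

\begin{definition}
An \emph{anchored pair} is a triple $\xi=(X,Y,k)\in\{U,D\}^m\times\{L,R\}^m\times\Z$.
\end{definition}

Let $U_u,D_u,L_u,R_u$ count the respective letters among the first $u$ letters of $X$ or $Y$. For $0\le u\le m$ we define two paths and their endpoints by
\[
S_u=k+U_u-L_u,\qquad T_u=D_u+L_{m-u}-k,\qquad (m_1,m_2,m_3,m_4)=(S_0,T_0,S_m,T_m).
\]
Then $m_1=k$ and
\begin{equation}\label{eq:margins}
m_1+m_4=D_m,\quad m_2+m_3=U_m,\quad m_1+m_2=L_m,\quad m_3+m_4=R_m.
\end{equation}
Since $U_u+D_v\ge u\wedge v\ge(u+v-m)^+\ge L_u-L_{m-v}$, we also have
\begin{equation}\label{eq:ST}
S_u+T_v\ge0\qquad\text{for all }u,v.
\end{equation}

A \emph{coloring} of a permutation is a partition $(P_1,P_2,P_3,P_4)$ of its points in which $P_1$ lies below $P_2$ and left of $P_4$, while $P_3$ lies above $P_4$ and right of $P_2$. We label the columns of $P_1\cup P_4$ by $D$ and the other columns by $U$. We label the rows of $P_1\cup P_2$ by $L$ and the other rows by $R$.

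Thus $P_1$ uses the first $|P_1|$ columns labeled $D$ and the first $|P_1|$ rows labeled $L$. The labels and $|P_1|$ determine the rows and columns of every color. A colored permutation is then specified by the four patterns formed by the $P_i$, which can be chosen freely.

\begin{definition}
Let $\xi$ be an anchored pair with $T\ge0$. A \emph{loose filling} of $\xi$ is a colored permutation of size $n$ with the following two properties.
\begin{enumerate}
\item[(F1)] The central labels are $X$ and $Y$, and $|P_1|=a+|m_1|$, $|P_3|=c+|m_3|$. There are $a+m_1^-$ labels $D$ in the left border and as many labels $L$ in the bottom border. There are $c+m_3^-$ labels $U$ in the right border and as many labels $R$ in the top border.
\item[(F2)] If $m_i\ge0$, each point of $P_i$ has fewer than $a_i$ points of $P_i$ in direction $i$.
\end{enumerate}
It is a \emph{filling} if moreover
\begin{enumerate}
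\item[(F3)] the points of $P_2$ are upper and those of $P_4$ are lower.
\end{enumerate}
\end{definition}

Given $\sigma$, put $C_1=Q_1(0,0)$ and $C_3=Q_3(m,m)$. The \emph{canonical sets} of $\sigma$ are
\[
P_1=C_1\cup\bigcup_{\substack{u,v\ge0\\ |Q_1(u,v)|\le a}}Q_1(u,v),\qquad
P_3=C_3\cup\bigcup_{\substack{u,v\le m\\ |Q_3(u,v)|\le c}}Q_3(u,v),
\]
the set $P_2$ of remaining upper points, and the set $P_4$ of remaining lower points.

\begin{proposition}\label{prop:proj}
If $\sigma\in Sq_\tau(n)$ is not $1$-pinched, its canonical sets make it a filling of a unique anchored pair with $T\ge0$.
\end{proposition}

\begin{proof}
\emph{Step 1: the sets $P_1$ and $P_3$.} If $|C_1|\ge a$, then $P_1=C_1$, and we put $k=a-|C_1|\le0$.

Suppose $|C_1|<a$. The $a$ lowest points of the left border form a quadrant $Q_1(0,v)$ with $v>0$, so they lie in $P_1$. No other point of that border does, since a quadrant $Q_1(u,v)$ with $u\ge0$ containing it also contains these $a$ points. The same holds for the $a$ leftmost points of the bottom border. Hence $|P_1|\ge2a-|C_1|>a$, and we put $k=|P_1|-a>0$.

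In both cases $|P_1|=a+|k|$. The set $P_1$ meets the left border in its $a+k^-$ lowest points, and the bottom border in its $a+k^-$ leftmost points. All points of $P_1\setminus C_1$ are $1$-external, and so are those of $C_1$ if $k\ge0$. We define $k'$ from $P_3$ symmetrically.

\emph{Step 2: $P_1\cap P_3=\emptyset$.} Suppose that $z=(u,v)$ lies in both. If $z\in C_1$, then $z\notin C_3$, so $z$ is $3$-external. This gives $g_3(w_0)<0$, which is excluded. Similarly $z\notin C_3$.

So either $u\ge1$ and $v\le m$, or $u\le m$ and $v\ge1$. By symmetry assume the former, and let $w=((u-1)\wedge m,v^+)$, a vertex of the box. A quadrant witnessing $z\in P_1$ contains $Q_1(w)$, and one witnessing $z\in P_3$ contains $Q_3(w)$. Since $z\in Q_4(w)$, both $g_1(w)$ and $g_3(w)$ are negative. One of them stays negative as $w$ moves vertically to the antidiagonal. So $\sigma$ is $1$-pinched, a contradiction.

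\emph{Step 3: the points of $P_2$ are $2$-external and those of $P_4$ are $4$-external.} Let $z=(u,v)$ be neither $2$-external nor $4$-external. It is not deep, so by symmetry we may assume it is $1$-external. If $u\le0$, it is among the $a$ lowest points of the left border. If $v\le0$, it is among the $a$ leftmost points of the bottom border. If $u,v>0$, we have $|Q_1(z)|\le a$. In each case $z\in P_1$. Thus every point of $P_2\cup P_4$ is $2$-external or $4$-external.

If $n_i$ points lie in direction $i$ from a point $(u,v)$, then $(n_2-b)-(n_4-d)=u-v$. So an upper $4$-external point is $2$-external, and a lower $2$-external point is $4$-external.

\emph{Step 4: the sets form a coloring.} Suppose that $z=(u,v)\in P_2$ is below a point of $P_1$. That point lies in one of the quadrants $Q=Q_1(u',v')$ defining $P_1$. As $z\notin Q$, we have $v'>v\ge u>u'\ge0$. In particular $(u',v')\ne(0,0)$, so $|Q|\le a$. At least $b$ points of the left border then lie above $Q$, and they are north-west of $z$. This contradicts Step 3. The other three order relations are proved in the same way.

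\emph{Step 5: (F1)--(F3) hold.} A lower point of the left border lies in $C_1$. So the labels $D$ of that border are those of $P_1$, and there are $a+k^-$ of them. The other borders are similar. The difference $|P_3|-|P_1|$ is the total number of labels $U$ minus the total number of labels $L$, that is,
\[
c+|k'|-a-|k|=(b-k^-+U_m+c+(k')^-)-(a+k^-+L_m+b-(k')^-).
\]
Hence $k'=k+U_m-L_m=m_3$. This gives (F1), which also determines $\xi=(X,Y,k)$. Property (F2) follows from Steps 1 and 3, and (F3) holds by definition.

\emph{Step 6: $T\ge0$.} Suppose $D_u+L_{m-u}<k$, so that $k>0$. All $D$-columns up to $u$ and all $L$-rows up to $m-u$ then belong to $P_1$. So $Q_1(w_u)$ misses $P_2\cup P_4$. It also misses $P_3$, since a point of $P_3$ there would be $3$-external and force $g_3(w_u)<0$. Thus $Q_1(w_u)\subset P_1$.

As $|Q_1(w_u)|\ge a$, no point of $P_1$ lies in $Q_3(w_u)$. Therefore
\[
|P_1|=(a+D_u)+(a+L_{m-u})-|Q_1(w_u)|<a+k,
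\]
a contradiction.
\end{proof}

\section{Constructing permutations from anchored pairs}\label{sec:constr}

\subsection{From fillings to permutations without deep points}
For $w=(u,v)$ in the box, put
\begin{align*}
\gamma_1&=D_u+L_v-m_1,&\gamma_2&=U_u+(L_m-L_v)-m_2,\\
\gamma_3&=(U_m-U_u)+(R_m-R_v)-m_3,&\gamma_4&=(D_m-D_u)+R_v-m_4.
\end{align*}
By \eqref{eq:margins}, the $\gamma_i$ satisfy the same relations \eqref{eq:g} as the $g_i$. Also $S_u=\gamma_2(u,u)$ and $T_u=\gamma_1(w_u)=\gamma_3(w_u)$.

\begin{lemma}\label{lem:ie}
Consider a filling, and suppose that $i\in\{1,3\}$ or that $m_1,m_3\ge0$. If $\gamma_i(w)\ge0$, then $|P_i\cap Q_i(w)|\ge a_i$.
\end{lemma}

\begin{proof}
If $i\in\{1,3\}$ and $m_i\le0$, then (F1) gives $P_i\subset C_i\subset Q_i(w)$.

Otherwise $|P_i|=a_i+m_i$, and $P_i$ has $a_i$ columns and $a_i$ rows in the borders adjacent to corner $i$. Write $\gamma_i(w)=x+y-m_i$ as in its definition. By inclusion--exclusion,
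\[
|P_i\cap Q_i(w)|\ge(a_i+x\wedge m_i)+(a_i+y\wedge m_i)-(a_i+m_i)\ge a_i.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:inverse}
Let $(\sigma,P_1,\dots,P_4)$ be a filling of an anchored pair with $T\ge0$. Then $\sigma\in Sq_\tau(n)$, it is not $1$-pinched, and the $P_i$ are its canonical sets. If $m_i\ge0$, the points of $P_i$ are $i$-external. Finally, $\sigma$ is $2$-pinched if and only if $\min S<0$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:ie}, each $Q_1(w_u)$ contains at least $a$ points of $P_1$, and each $Q_3(w_u)$ contains at least $c$ points of $P_3$. So $\sigma$ is not $1$-pinched. By (F2), or by the inclusion $P_i\subset C_i$ when $m_i\le0$,
\begin{equation}\label{eq:sep}
P_1\cap Q_3(w_u)=P_3\cap Q_1(w_u)=\emptyset\qquad(0\le u\le m).
\end{equation}

We show that $P_1$ is canonical; the case of $P_3$ is symmetric. By (F1), $P_2$ misses the bottom border and $P_4$ misses the left border. With \eqref{eq:sep} this gives $C_1\subset P_1$. If $m_1\le0$, then $P_1=C_1$ has at least $a$ points, as required. So let $m_1>0$.

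Suppose that $Q=Q_1(u,v)$, with $u,v\ge0$, contains a point outside $P_1$. If that point is in $P_2$, then $Q$ contains the $a$ points of $P_1$ in the left border. If it is in $P_4$, then $Q$ contains those in the bottom border. If it is in $P_3$, then $u+v>m$ by \eqref{eq:sep}, so $Q$ contains some $Q_1(w_{u'})$ and hence $a$ points of $P_1$. In each case $|Q|>a$. So the canonical set is contained in $P_1$.

Conversely, let $z=(u,v)\in P_1$. Then $u,v\le m$, because $m_2,m_4\ge0$. The quadrant $Q=Q_1(u^+,v^+)$ contains $z$ and misses $P_2\cup P_4$. We check that $|Q|\le a$.
\begin{itemize}
\item If $u\le0$, then $Q\subset Q_1(w_0)$. So $Q$ consists of points of $P_1$ in the left border, of which there are $a$. The case $v\le0$ is symmetric.
\item If $u,v>0$, then \eqref{eq:sep} gives $v\le m-u+1$. So $Q\setminus\{z\}\subset Q_1(w_{u-1})$ misses $P_3$, and (F2) gives $|Q|\le a$.
\end{itemize}
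Thus $P_1$ and $P_3$ are canonical, and by (F3) so are $P_2$ and $P_4$.

For $i\in\{1,3\}$, the points of $P_i$ are therefore $i$-external if $m_i\ge0$, and lie in a border otherwise. North-west of a point of $P_2$ there are only points of $P_2$, by the order relations and (F3). So that point is $2$-external by (F2), and similarly for $P_4$. Hence $\sigma\in Sq_\tau(n)$.

If $S\ge0$, Lemma \ref{lem:ie} shows that $\sigma$ is not $2$-pinched. Suppose $S_u<0$. Then $L_u>m_1$ and $U_m-U_u\ge S_m-S_u>m_3$. So $P_1$ lies in rows at most $u$, and $P_3$ in columns greater than $u$. It follows that $Q_2(u,u)\subset P_2$. The set $P_2$ has $b-k^-+U_u$ columns and $L_u-k^+$ rows up to $u$. By (F3), its points in those rows lie in those columns. Subtracting gives $g_2(u,u)=S_u<0$.
\end{proof}

\subsection{Counting fillings}
Put $f_r(j)=r^j$ for $j\ge0$, and $f_r(j)=r!/(r+|j|)!$ for $j<0$. Note that $f_r(j)\le r^j$ for all $j\in\Z$.

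\begin{lemma}\label{lem:count}
An anchored pair $\xi$ with $T\ge0$ has at most $K\prod_if_{a_i}(m_i)$ loose fillings. Its number of fillings is
\[
W_\tau(\xi)=K\prod_{i=1}^4f_{a_i}(m_i)\cdot\frac{(b)_{k^-}(d)_{k^-}}{(bd)^{k^-}}
\prod_{u:\,Y_u=L}\Big(1-\frac{(S_u+1)^-}{b}\Big)^{+}
\prod_{u:\,X_u=D}\Big(1-\frac{S_{u-1}^-}{d}\Big)^{+}.
\]
In particular, if $S,T\ge0$, then $W_\tau(\xi)=K\prod_ia_i^{m_i}$ and every loose filling is a filling.
\end{lemma}

\begin{proof}
Write $e=m_1^-$ and $e'=m_3^-$. If $e\vee e'>b\wedge d$, the borders cannot be labeled. The formula vanishes too: either $e>b\wedge d$, or $S$ takes a down step from height $-(b\wedge d)$.

Otherwise the borders can be labeled in
\[
\binom{a+b}{a+e}\binom{a+d}{a+e}\binom{c+d}{c+e'}\binom{b+c}{c+e'}
\]
ways. By \eqref{eq:margins}, each color then receives as many rows as columns. There are $(a+e)!\,a^{m_1^+}$ possible patterns for $P_1$ and $(c+e')!\,c^{m_3^+}$ for $P_3$.

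The set $P_2$ has $m_2-e$ central rows and $b-e'$ rows in the top border. We fill them from the bottom up. Condition (F2) says that each row takes one of the $b$ leftmost unused columns of $P_2$. This allows at most $b^{m_2-e}(b-e')!$ patterns.

Condition (F3) is void in the top border. In a central row $u$ it requires a column at most $u$. If $P_3$ has no column up to $u$, the number of such unused columns is
\[
(b-e+U_u)-(L_u-1-m_1^+)=b+S_u+1.
\]
If $P_3$ has a column up to $u$, then $m_3>U_m-U_u$, so $e'=0$ and $S_u>0$. In that case all unused columns of $P_2$ are available, and there are more than $b$ of them. Either way, row $u$ has $b\wedge(b+S_u+1)$ choices. The central $L$-rows that belong to $P_1$ have $S_u\ge0$, so they contribute factors $1$ to the formula.

The set $P_4$ is filled column by column in the same way, with at most $d^{m_4-e}(d-e')!$ patterns under (F2). Under (F3), a central column $u$ needs a row at most $u-1$, and has $d\wedge(d+S_{u-1})$ choices. Multiplying these counts proves both claims.
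\end{proof}

Let $\xi^{\rm rev}$ be obtained from $\xi$ by reversing $X$, exchanging $L$ and $R$ in $Y$, and taking $m_4$ as anchor. Its two paths are $(T_{m-u})_u$ and $(S_{m-u})_u$. If $\min T<0$, then $S\ge0$ by \eqref{eq:ST}, so the second path of $\xi^{\rm rev}$ is nonnegative. In this case we define the (loose) fillings of $\xi$ as the reversals of those of $\xi^{\rm rev}$ for the thresholds $(d,c,b,a)$, and we put $W_\tau(\xi)=W_{(d,c,b,a)}(\xi^{\rm rev})$. The bound on loose fillings in Lemma \ref{lem:count} now holds for every $\xi$.

\begin{theorem}\label{thm:exact}
Forgetting the colors is a bijection from the fillings of all anchored pairs onto $Sq_\tau(n)$. In particular $|Sq_\tau(n)|=\sum_\xi W_\tau(\xi)$.
\end{theorem}

\begin{proof}
By Propositions \ref{prop:proj} and \ref{prop:inverse}, the pairs with $T\ge0$ account exactly for the permutations that are not $1$-pinched. By Lemma \ref{lem:pinch} and \eqref{eq:ST}, the pairs with $\min S<0$ account exactly for the $2$-pinched ones. By reversal, the pairs with $\min T<0$ account exactly for the $1$-pinched ones.
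\end{proof}

The anchored pair attached to $\sigma$ is called its \emph{projection}. For $\tau=(1,1,1,1)$ and $n=4,5,6$ the formula gives $24$, $104$ and $464$, in agreement with \cite{MS}.

\section{Global behavior}

\subsection{Construction of the limiting objects and statement of the theorem}
A \emph{permuton} is a probability measure on $[0,1]^2$ whose two marginals are uniform. The permuton $\mu_\sigma$ spreads mass $1/n$ uniformly over each cell of the rescaled diagram of $\sigma$. Weak convergence of permutons is metrized by $d_\square(\mu,\mu')=\sup_A|\mu(A)-\mu'(A)|$, where $A$ ranges over axis-parallel rectangles.

We first balance the thresholds. If $ac\le bd$ and $a\ge c$, define $\tau^*$ by
\begin{equation}\label{eq:star}
a^*=a\vee\sqrt{bd},\qquad b^*=b,\qquad c^*=bd/a^*,\qquad d^*=d.
\end{equation}
The other cases are reduced to this one by symmetries of the square. Thus $\tau^*$ is the balanced real quadruple of least sum with $\tau^*\ge\tau$, and $E=a^*+b^*+c^*+d^*$. Put
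\[
p_n=\frac{a^*+d^*}{E},\qquad q_n=\frac{a^*+b^*}{E},\qquad Z_n=\prod_{j=1}^n(j\wedge E).
\]
Since $\tau^*$ is balanced, $\tau^*=E\cdot(p_nq_n,\ \bar p_nq_n,\ \bar p_n\bar q_n,\ p_n\bar q_n)$.

Next, for $0<\theta\le1$, let $\nu_\theta$ be the permuton with density
\[
h_\theta(x,y)=\frac1\theta\exp\Big(\frac{(x\vee\theta)+(y\vee\theta)-1-\theta}{\theta}\Big)
\qquad\text{for }x+y\le1+\theta,
\]
and zero density elsewhere. Its distribution function $F_\theta$ equals $(x\wedge\theta)(y\wedge\theta)h_\theta(x,y)$ for $x+y\le1+\theta$, and $x+y-1$ elsewhere. Let $\nu_0$ be the uniform measure on the antidiagonal. Then $\nu_\theta$ is continuous in $\theta\in[0,1]$, and $\nu_1$ is Lebesgue measure.

Finally, given $p,q,\eps\in[0,1]$, put $(\omega_1,\omega_2,\omega_3,\omega_4)=(pq,\bar pq,\bar p\bar q,p\bar q)$ and
\[
J=[t_-,t_+]=(1-\eps)\cdot[-(\omega_1\wedge\omega_3),\ \omega_2\wedge\omega_4].
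\]
This interval has length $(1-\eps)\min(p,q,\bar p,\bar q)$. For $t\in J$ let
\[
M_i=\omega_i+(-1)^{i+1}t,
\]
so that $M_i\ge\eps\omega_i$. Let $\cR_1,\dots,\cR_4$ be the rectangles in corners $1,\dots,4$ of the unit square whose widths and heights are
\[
\frac{M_1}{p}\times\frac{M_1}{q},\qquad\frac{M_2}{\bar p}\times\frac{M_2}{q},\qquad
\frac{M_3}{\bar p}\times\frac{M_3}{\bar q},\qquad\frac{M_4}{p}\times\frac{M_4}{\bar q}.
\]
The \emph{$i$-th piece} is the image of $M_i\,\nu_{\eps\omega_i/M_i}$ under the coordinatewise affine map from $[0,1]^2$ onto $\cR_i$ that sends the origin to corner $i$. Pieces with $M_i=0$ are omitted.

Let $\mu^t$ be the sum of the pieces. It is a permuton, because $M_1+M_4=p$ and $M_1+M_2=q$, and it depends continuously on $t$. For $p=q=1/2$ and $\eps=0$ it is the rectangle of \cite{BS} with bottom vertex $(1/2+2t,0)$. For $\eps=1$ it is Lebesgue measure.

\begin{theorem}\label{thm:main}
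Let $\tau=\tau(n)$ be positive integer thresholds such that
\[
p_n\to p,\qquad q_n\to q,\qquad 1\wedge\frac En\to\eps,\qquad
\lambda_n:=n\log\frac{ac}{bd}\to\lambda\in[-\infty,\infty].
\]
If $\lambda$ is finite, let $\bm t$ have density proportional to $e^{\lambda t}$ on $J$, with $\bm t=0$ when $J=\{0\}$. If $\lambda=\pm\infty$, let $\bm t=t_\pm$. Then a uniform element $\bm\sigma_n$ of $Sq_\tau(n)$ satisfies
\[
\mu_{\bm\sigma_n}\stackrel{d}{\longrightarrow}\mu^{\bm t}.
\]
Moreover $|Sq_\tau(n)|=e^{o(n)}Z_n$.
\end{theorem}

Every sequence of thresholds has a subsequence along which the four limits exist, and the proof applies along subsequences. So the theorem describes all possible limits.

The statement is compatible with the symmetries of the square. Reversal sends $(p,q,t,\lambda)$ to $(p,\bar q,-t,-\lambda)$, and transposition exchanges $p$ and $q$.

We first find the shape of the fillings of a regular anchored pair. Matching upper and lower bounds on the enumeration then show that irregular pairs are negligible. The last step identifies the law of the parameter $t$.

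\subsection{The shape of a regular filling}
We say that random permutons indexed by $N$ converge \emph{exponentially fast} if, for every $\eta>0$, the probability of being at distance more than $\eta$ from the limit decays exponentially in $N$.

\begin{lemma}\label{lem:corner}
If $1\wedge(r/N)\to\theta$ and $\bm\pi$ is uniform in $\cK_r(N)$, then $\mu_{\bm\pi}\to\nu_\theta$ exponentially fast.
\end{lemma}

\begin{proof}
The entries $\bm\ell_j$ of the Lehmer code are independent, and $\bm\ell_j$ is uniform on $\{0,\dots,(j\wedge r)-1\}$. Fix $y\in[0,1]$ and let $\bm G_j=\#\{i\le j:\bm\pi(i)\le yN\}$. Then
\[
\bm G_N=\lfloor yN\rfloor,\qquad \bm G_{j-1}=\bm G_j-\mathbf 1\{\bm\ell_j<\bm G_j\}.
\]
Each map $G\mapsto G-\mathbf 1\{\ell<G\}$ is $1$-Lipschitz on $\Z$. So changing one entry of the code changes each $\bm G_j$ by at most $1$, and $\bm G_j/N$ is exponentially concentrated around its mean. Distribution functions of permutons are Lipschitz, so their values on a fine finite grid control $d_\square$. It therefore suffices to show that $\bm G_{\lfloor xN\rfloor}/N\to F_\theta(x,y)$ in probability for each $x>0$.

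If $\bm G_j\ge r$, all later points have height at most $yN$, so $\bm G_j=\lfloor yN\rfloor+j-N$. Hence $\bm G_j$ is always within $r$ of $(\lfloor yN\rfloor+j-N)^+$. This settles the case $\theta=0$.

Let $\theta>0$. Given $\bm\ell_{j+1},\dots,\bm\ell_N$, the difference $\bm G_j-\bm G_{j-1}$ has mean $1\wedge(\bm G_j/(j\wedge r))$. The associated martingale has bounded increments, so its maximum modulus is $o(N)$ in probability. On $[x_0,1]$, for any $x_0>0$, Gronwall's lemma then gives convergence to the solution of the Lipschitz equation
\[
G'(x)=1\wedge\frac{G(x)}{x\wedge\theta},\qquad G(1)=y.
\]
Differentiation shows that this solution is $F_\theta(\cdot,y)$.
\end{proof}

An anchored pair is \emph{$\delta$-regular} if
\[
\max_u|D_u-pu|\le\delta n,\qquad\max_u|L_u-qu|\le\delta n,\qquad\min_im_i\ge-\delta n.
\]
Put $\hat t=(k-m\omega_1)/n$, and let $t(\xi)$ be the point of $J$ nearest to $\hat t$. Suppose that $a_i/n\to\eps\omega_i$ for all $i$ and that $\delta_n\to0$. By \eqref{eq:margins}, uniformly over words satisfying the first two conditions with $\delta=\delta_n$,
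\begin{equation}\label{eq:mi}
m_i/n=(1-\eps)\omega_i+(-1)^{i+1}\hat t+o(1).
\end{equation}
For $\delta_n$-regular pairs it follows that $\hat t=t(\xi)+o(1)$.

\begin{lemma}\label{lem:shape}
Let $p,q\in[0,1]$, $\eps<1$ and $\delta_n\to0$, and consider any thresholds with $a_i/n\to\eps\omega_i$. For each $\eta>0$ there is $\kappa>0$ such that the following holds for large $n$. For every $\delta_n$-regular $\xi$, at most a proportion $e^{-\kappa n}$ of its loose fillings satisfy $d_\square(\mu_\sigma,\mu^{t(\xi)})>\eta$.
\end{lemma}

\begin{proof}
By compactness of $J$ and reversal, it suffices to consider a sequence of such pairs that have loose fillings and satisfy $T\ge0$ and $t(\xi)\to t$. We show that a uniform loose filling converges to $\mu^t$ exponentially fast. Its four border words and four patterns are independent and uniform. By \eqref{eq:mi}, $|P_i|/n\to M_i$.

The left border contains $a+m_1^-=p(a+b)+o(n)$ labels $D$, and similarly for the other borders. Fix $\eta'>0$ and apply the bound for sampling without replacement. Outside an event of exponentially small probability, for all $j\le n$, the first $j$ columns contain $pj\pm\eta'n$ labels $D$ and the first $j$ rows contain $qj\pm\eta'n$ labels $L$.

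Colors with $M_i=0$ have $o(n)$ points and can be ignored. If $M_1>0$, then $p,q>0$. The $j$-th column of $P_1$ is then at distance $j/p+O(\eta'n)$ from the left edge, and its $j$-th row is at distance $j/q+O(\eta'n)$ from the bottom edge. So, after rescaling and up to displacements $O(\eta')$, the set $P_1$ is the affine image of its pattern in $\cR_1$. The same holds for the other colors.

Up to reflection, the pattern of $P_i$ is uniform in $\cK_r(|P_i|)$ with $r=a_i+m_i^-$. Here $r/|P_i|\to\eps\omega_i/M_i$. Since $\eta'$ is arbitrary, Lemma \ref{lem:corner} completes the proof.
\end{proof}

\subsection{Upper and lower bounds}
We now work under the hypotheses of Theorem \ref{thm:main}. Let $\Q_n$ be the law of two words with independent letters, in which $D$ has probability $p_n$ and $L$ has probability $q_n$. By \eqref{eq:margins}, for anchored pairs of any length $m$,
\begin{equation}\label{eq:product}
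\prod_i(a_i^*)^{m_i}=E^m\,\Q_n(X,Y).
\end{equation}

\begin{lemma}\label{lem:upper}
Suppose $\eps<1$. Let $\tau'\le\tau^*$ be positive integer thresholds with $\tau^*-\tau'=o(n)$. The total number of loose fillings for $\tau'$ is at most $e^{o(n)}Z_n$. For each $\delta>0$ there is $\kappa>0$ such that, for large $n$, the pairs that are not $\delta$-regular contribute at most $e^{-\kappa n}Z_n$.
\end{lemma}

\begin{proof}
In this proof $a_i,s,m,K$ refer to $\tau'$. Put $h=\max_i(a_i^*-a_i)=o(n)$. For an integer $r\ge0$ and a real $x\ge r$, we have
\begin{equation}\label{eq:elem}
\prod_{r<j\le x}\frac xj\le\prod_{1\le j\le x-r}\frac{x-r}{j}\le e^{x-r}.
\end{equation}

If $m_i\ge0$, then $f_{a_i}(m_i)\le(a_i^*)^{m_i}$. If $m_i<0$, then \eqref{eq:elem} gives
\[
\frac{f_{a_i}(m_i)}{(a_i^*)^{m_i}}=\prod_{j=1}^{|m_i|}\frac{a_i^*}{a_i+j}\le e^h.
\]
If $m_i<-\delta n$, at least $\delta n/2$ of these factors have $j\ge\delta n/2$. For large $n$ each of them is at most $(1+\delta/3)^{-1}$, since $a_i^*\le n$. So the bound improves by an exponentially small factor.

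The number $K$ counts the permutations of size $s$ with exactly $a$ points in the intersection of the first $a+b$ columns and the first $a+d$ rows. So $K\le s!$, and \eqref{eq:elem} gives $KE^m\le e^{4h}Z_n$.

By Lemma \ref{lem:count} and \eqref{eq:product}, a pair therefore has at most $e^{8h}Z_n\Q_n(X,Y)$ loose fillings, and exponentially fewer if some $m_i<-\delta n$. Only anchors with $|k|\le n$ contribute. Finally, the words violating $\delta$-regularity have exponentially small $\Q_n$-probability.
\end{proof}

\begin{lemma}\label{lem:lower}
We have $|Sq_\tau(n)|\ge e^{-o(n)}Z_n$.
\end{lemma}

\begin{proof}
Passing to subsequences and using symmetry, assume $ac\le bd$ and $a\ge c$. By \eqref{eq:star}, $a^*\ge c^*$, and either $a^*=a$ or $a^*=c^*$. Also $p_n+q_n-1=(a^*-c^*)/E\ge0$, and so $\omega_1\ge\omega_3$.

To two words we attach the anchor for which $\min S=0$. Then $T\ge0$ by \eqref{eq:ST}, so there are $K\prod_ia_i^{m_i}$ fillings.

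Call the words \emph{$(p',q')$-typical} if $|D_u-p'u|$ and $|L_u-q'u|$ are at most $n^{2/3}$ for all $u$. Independent letters with these frequencies are typical with probability tending to $1$. For typical words, $S_u=k+(1-p'-q')u+O(n^{2/3})$. Hence
\begin{equation}\label{eq:small}
m_3=O(n^{2/3})\ \text{ if }p'+q'\ge1,\qquad m_1=O(n^{2/3})\ \text{ if }p'+q'=1.
\end{equation}

\emph{Case 1: $\eps=0$.} Take $(p_n,q_n)$-typical words. By \eqref{eq:product}, their number of fillings is
\[
KE^m\,\Q_n(X,Y)\,(a/a^*)^{m_1}(c/c^*)^{m_3}.
\]
Both ratios are at least $1/n$, and $a=a^*$ unless $p_n+q_n=1$. So the last two factors are $e^{-o(n)}$, by \eqref{eq:small}. Also $K\ge\prod_ia_i!\ge E^se^{-4E}$. Summing over the words gives at least $e^{-o(n)}E^n\ge e^{-o(n)}Z_n$ permutations.

\emph{Case 2: $\omega_3=0$.} Then $\omega_2\omega_4=\omega_1\omega_3=0$, and by transposition we may assume $\omega_4=0$. Since $a^*-a\le c^*$, we get $a+b\sim E$. By the Lehmer code, the number of permutations whose points are all $1$-external or $2$-external is $\prod_j(j\wedge(a+b))$, as in \cite{KR}. This is at least $((a+b)/E)^nZ_n=e^{-o(n)}Z_n$.

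\emph{Case 3: $\eps>0$ and $\omega_3>0$.} Now $p,q\in(0,1)$. Fix $0<\eps'<\eps$, and let $\tilde\tau$ have entries $\tilde a_i=\lfloor\eps'\omega_in\rfloor$. Consider the fillings, for $\tilde\tau$, of all $(p,q)$-typical words.

Stirling's formula gives $\tilde K=e^{o(n)}\tilde s!$, because $(\omega_i)$ is a product distribution. So the number of these fillings is
\[
e^{o(n)}\,\tilde s!\,(\eps'n)^{n-\tilde s}\ge e^{-o(n)}(\eps'/\eps)^nZ_n.
\]
Let $\tilde\mu$ be the permuton with parameters $p,q,\eps'$ and with $t$ minimal. By \eqref{eq:small} and Lemma \ref{lem:shape}, for any fixed $\eta>0$, almost all of these fillings are within $\eta$ of $\tilde\mu$. We claim that such fillings lie in $Sq_\tau(n)$ when $\eta$ is small and $n$ is large. Letting $\eps'\uparrow\eps$ then proves the lemma.

We have $a_i^*\ge(\eps\omega_i-o(1))n>\tilde a_i$. Since $b=b^*$ and $d=d^*$, the points of $P_2\cup P_4$ are not deep for $\tau$. If $\omega_1>\omega_3$, then $a=a^*$, and the same holds for $P_1$. If $\omega_1=\omega_3$, the argument below for $P_3$ applies equally to $P_1$.

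For $\tilde\mu$ we have $M_3=\eps'\omega_3$. So $\cR_3$ has dimensions $\eps'\bar q\times\eps'\bar p$, and the third piece has constant density $1/\eps'$. By \eqref{eq:small} and typicality, every rescaled point of $P_3$ is within $o(1)$ of $\cR_3$.

Consider a point $(1-\eps'x,1-\eps'y)$ of $\cR_3$, so that $x\le\bar q$ and $y\le\bar p$. The $\tilde\mu$-mass to its north-east is at least $\eps'xy$. So the masses to its north-west and south-east are at most $\eps'\bar xy$ and $\eps'x\bar y$. The function
\[
\sqrt{\bar xy}+\sqrt{x\bar y}=\sin\big(\arcsin\sqrt x+\arcsin\sqrt y\big)
\]
increases in both variables on $\{x+y\le1\}$, and $\bar p+\bar q\le1$. It is therefore at most $\sqrt{\omega_2}+\sqrt{\omega_4}$. Hence $\bar xy\le\omega_2$ or $x\bar y\le\omega_4$.

Each point of $P_3$ thus has at most $(\eps'\omega_i+\eta+o(1))n$ points in direction $i$, for $i=2$ or for $i=4$. For small $\eta$ this is less than $a_i$, which proves the claim.
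\end{proof}

\subsection{The proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $\eps=1$, then $Z_n=e^{-o(n)}n!$. By Lemma \ref{lem:lower}, $Sq_\tau(n)$ contains a proportion $e^{-o(n)}$ of all permutations. Lemma \ref{lem:corner} with $r=N=n$ then gives convergence to Lebesgue measure.

Assume $\eps<1$. Passing to a subsequence, we may assume that each $a_i/n$ has a limit $\alpha_i$, necessarily at most $\eps\omega_i$. Set $\tau'=\tau$ if $\alpha_i=\eps\omega_i$ for all $i$, and $\tau'=\lfloor\tau^*\rfloor$ otherwise. Then $Sq_\tau(n)\subset Sq_{\tau'}(n)$, so Lemmas \ref{lem:upper} and \ref{lem:lower} give $|Sq_\tau(n)|=e^{o(n)}Z_n$.

Let $\bm\xi_n$ be the projection of $\bm\sigma_n$ for the thresholds $\tau'$. By the same two lemmas, for each fixed $\delta>0$ it is $\delta$-regular with probability tending to $1$. This remains true for some sequence $\delta_n\to0$.

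By Lemmas \ref{lem:shape} and \ref{lem:upper}, at most $e^{-\kappa n+o(n)}Z_n$ permutations have a $\delta_n$-regular projection $\xi$ and lie farther than $\eta$ from $\mu^{t(\xi)}$. Therefore
\begin{equation}\label{eq:close}
d_\square\big(\mu_{\bm\sigma_n},\mu^{t(\bm\xi_n)}\big)\longrightarrow0\quad\text{in probability.}
\end{equation}
It remains to show that $t(\bm\xi_n)\to\bm t$ in distribution. This is trivial if $J$ is a point, so let $p,q\in(0,1)$.

\emph{Case A: $\alpha_i=\eps\omega_i$ for all $i$.} Condition on the two words and on $\delta_n$-regularity. By \eqref{eq:mi}, $\hat t$ ranges over a grid of mesh $1/n$ in an interval whose endpoints tend to $t_\pm$. Its conditional law is proportional to $W_\tau$. By Lemma \ref{lem:count},
\begin{equation}\label{eq:tilt}
W_\tau(\xi)\le K\prod_ia_i^{m_i}=C(X,Y)\,e^{\lambda_n\hat t},
\end{equation}
where $C(X,Y)$ does not depend on the anchor.

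The paths $S$ and $T$ are within $o(n)$ of the linear interpolations of their endpoints. If $\hat t$ lies in a fixed compact subset of the interior of $J$, these endpoints are at least a positive multiple of $n$, by \eqref{eq:mi}. For large $n$ we then have $S,T\ge0$, so \eqref{eq:tilt} is an equality. All of this is uniform in the words.

For finite $\lambda$, the claim follows by convergence of Riemann sums. For $\lambda=-\infty$ and small $\eta>0$, the weight of $\{\hat t\ge t_-+3\eta\}$ is $O(e^{\lambda_n\eta}/\eta)$ times that of $\{t_-+\eta\le\hat t\le t_-+2\eta\}$. So $t(\bm\xi_n)\to t_-$. The case $\lambda=+\infty$ is symmetric.

\emph{Case B: $\alpha_i<\eps\omega_i$ for some $i$.} Then $\eps>0$. By symmetry, along a subsequence, assume $ac\le bd$ and $a\ge c$. Then $\omega_3\le\omega_1$ and $c^*-c\ge a^*-a$, so $\alpha_3<\eps\omega_3$. Since $ac/bd=(a/a^*)(c/c^*)$, we get $\lambda=-\infty$.

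Suppose that $t(\bm\xi_n)$ does not tend to $t_-$ in probability. By \eqref{eq:close}, there are deterministic $\sigma_n\in Sq_\tau(n)$ that converge along a subsequence to some $\mu^t$ with $t>t_-$. We will find a point of the support of $\mu^t$ that has mass greater than $\alpha_i$ in each direction $i$. Points of $\sigma_n$ converging to it are eventually deep, which is a contradiction.

Put $\rho=t-t_-=M_3-\eps\omega_3$, so that $0<\rho\le(1-\eps)(\bar p\wedge\bar q)$. The support of the third piece has one slanted edge, whose midpoint is
\[
(x,y)=\Big(1-\eps\bar q-\frac{\rho}{2\bar p},\ 1-\eps\bar p-\frac{\rho}{2\bar q}\Big).
\]
The third piece puts mass $\eps\omega_3$ to the north-east of this point, and mass $\rho/2$ to each of its north-west and south-east. The second piece lies left of $\cR_3$ and has mass $\eps\omega_2$ in the top strip of height $\eps\bar p$. The fourth piece lies below $\cR_3$ and has mass $\eps\omega_4$ in the right strip of width $\eps\bar q$. So the masses in directions $2,3,4$ strictly exceed $\alpha_2,\alpha_3,\alpha_4$.

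Since the marginals are uniform, the south-west mass equals the north-east mass plus $x+y-1$. It is therefore at least
\[
\eps\omega_3+1-\eps(\bar p+\bar q)-(1-\eps)=\eps\omega_1\ge\alpha_1.
\]
Now move the point slightly to the north-east, where the third piece has positive density. It stays in the support, the south-west mass strictly increases, and the other three strict inequalities persist. This is the required point.
\end{proof}

\section{Fluctuations}

We return to the coordinates of Section \ref{sec:proj}. The \emph{hole} of $\sigma$ is the set $H$ of vertices of the box at which all four $g_i$ are nonnegative. Its \emph{$i$-th side} is $H_i=\{w\in H:g_i(w)=0\}$. For a square permutation these sides follow the four sequences of records.

Put $(l_1,l_2,l_3,l_4)=(0,\ u,\ u+v-m,\ v)$, and let $k$ be the anchor of $\sigma$. We measure the displacement of the $i$-th side from a straight line by
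\[
\Delta_i(u,v)=k+l_i(u,v)-p_nu-q_nv.
\]

\begin{theorem}\label{thm:fluct}
In the setting of Theorem \ref{thm:main}, suppose that $ac=bd$ for all $n$, that $p,q\in(0,1)$, and that $\eps<1$. Then
\[
|Sq_\tau(n)|\sim\min(p,q,\bar p,\bar q)\,m\,K\,s^m.
\]
Let $\bm t$ be uniform on $J$ and let $\bm B_1,\bm B_2$ be standard Brownian motions, all three independent. They can be coupled with the $\bm\sigma_n$ so that the following convergences hold in probability.
\begin{enumerate}
\item The set $\bm H/m$ converges in Hausdorff distance to the quadrilateral
\[
\Big\{(x,y)\in[0,1]^2:\ (x+y-1)^+\le px+qy-pq-\frac{\bm t}{1-\eps}\le x\wedge y\Big\}.
\]
\item The four sides satisfy
\[
\max_i\max_{(u,v)\in\bm H_i}\Big|\frac{\bm\Delta_i(u,v)}{\sqrt m}
-\sqrt{p\bar p}\,\bm B_1\Big(\frac um\Big)-\sqrt{q\bar q}\,\bm B_2\Big(\frac vm\Big)\Big|\longrightarrow0.
\]
\end{enumerate}
\end{theorem}

The proof uses the fact that the hole can be read from the projection.

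\begin{lemma}\label{lem:hole}
If the projection of $\sigma$ satisfies $S,T\ge0$, then $H=\{w:\gamma_i(w)\ge0\text{ for all }i\}$, and $g_i=\gamma_i$ on $H$.
\end{lemma}

\begin{proof}
If all $\gamma_i(w)\ge0$, then $w\in H$ by Lemma \ref{lem:ie}.

Conversely, let $w=(u,v)\in H$. The points of $P_i$ are $i$-external, so none lies in the quadrant opposite to $Q_i(w)$. Count the $D$-columns up to $u$, add the $L$-rows up to $v$, and subtract $|P_1|$. Checking each color, we see that a point contributes $1$ if it lies in $Q_1(w)$, and $0$ otherwise. Hence
\[
|Q_1(w)|=(a+D_u)+(a+L_v)-(a+k),
\]
that is, $g_1(w)=\gamma_1(w)$. The other three equalities follow from \eqref{eq:g}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fluct}]
Here $\tau^*=\tau$ and $E=s$, so Case A above applies. Let $I_n$ be the set of anchors with $\hat t\in J$. Then $|I_n|\sim m\min(p,q,\bar p,\bar q)$.

Let $\mathcal G_n$ be the set of pairs with $k\in I_n$ and $S,T\ge0$. By Case A, it contains $\bm\xi_n$ with probability tending to $1$. By the law of large numbers, it also has probability tending to $1$ under the product of $\Q_n$ and the uniform law on $I_n$. On $\mathcal G_n$, Lemma \ref{lem:count} and \eqref{eq:product} give $W_\tau=Ks^m\Q_n(X,Y)$. This proves the enumeration. It also shows that the law of $\bm\xi_n$ is within $o(1)$ of the product law in total variation.

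By Donsker's theorem and Skorokhod's representation, we may assume that almost surely $\bm k/m\to pq+\bm t/(1-\eps)$ and, uniformly in $x,y$,
\[
\frac{\bm D_{\lfloor xm\rfloor}-p_nxm}{\sqrt m}\to\sqrt{p\bar p}\,\bm B_1(x),\qquad
\frac{\bm L_{\lfloor ym\rfloor}-q_nym}{\sqrt m}\to\sqrt{q\bar q}\,\bm B_2(y).
\]

On $\mathcal G_n$, Lemma \ref{lem:hole} describes the hole by the inequalities
\[
(u+v-m)^+\le D_u+L_v-k\le u\wedge v.
\]
After division by $m$, these converge uniformly to the linear inequalities in (1). The latter hold strictly at $(1/2,1/2)$ whenever $\bm t$ is interior to $J$. Convexity then gives (1).

The lemma also gives $D_u+L_v=k+l_i(u,v)$ on $H_i$. There we have $\Delta_i(u,v)=(D_u-p_nu)+(L_v-q_nv)$, which proves (2).
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} N. Alshammari and D. Bevan. On the asymptotic enumeration and limit shapes of monotone grid classes of permutations. arXiv:2408.00607.

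\bibitem{BDS} J. Borga, E. Duchi and E. Slivken. Almost square permutations are typically square. arXiv:1910.04813.

\bibitem{BFW} J. Borga, V. F\'eray and P. Winkler. Permutons. arXiv:2611.12104.

\bibitem{BS} J. Borga and E. Slivken. Square permutations are typically rectangular. \emph{Ann. Appl. Probab.} 30 (2020), 2196--2233.

\bibitem{BNP} M. Bouvel, C. Nicaud and C. Pivoteau. Record-biased permutations and their permuton limit. arXiv:2409.01692.

\bibitem{D} E. Duchi. A code for square permutations and convex permutominoes. \emph{Discrete Math. Theor. Comput. Sci.} 21 (2019).

\bibitem{FZ} D. Foata and D. Zeilberger. Denert's permutation statistic is indeed Euler--Mahonian. \emph{Stud. Appl. Math.} 83 (1990), 31--59.

\bibitem{H} W. Hoeffding. Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.} 58 (1963), 13--30.

\bibitem{HKMRS} C. Hoppen, Y. Kohayakawa, C. G. Moreira, B. R\'ath and R. M. Sampaio. Limits of permutation sequences. \emph{J. Combin. Theory Ser. B} 103 (2013), 93--113.

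\bibitem{KR} S. Kitaev and J. Remmel. Quadrant marked mesh patterns. \emph{J. Integer Seq.} 15 (2012), Article 12.4.7.

\bibitem{MS} T. Mansour and S. Severini. Grid polygons from permutations and their enumeration by the kernel method. \emph{Proceedings of FPSAC}, 2007.

\bibitem{McD} C. McDiarmid. On the method of bounded differences. In \emph{Surveys in Combinatorics}, Cambridge University Press, 1989, 148--188.

\end{thebibliography}

\end{document}
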